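# Optimal Cost Curves for Learning-Augmented Online Bidding and Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robustness and consistency describe a learning-augmented algorithm by two numbers. For randomized online bidding, their optimal trade-off was recently determined by Lee, Lee, Lee, Shin and Yun, who left open the optimal smoothness and the optimal trade-off for linear search. We characterize every expected-cost curve that a randomized algorithm can guarantee as a function of the target. The characterization is a single inequality, evaluated by solving a delay differential equation backward. It holds for online bidding, for linear search with a separate curve on each side, and for search on $m$ rays with a common curve. As consequences, we prove the conjecture of Lee et al. on linear search for the whole range of robustness, obtain a closed-form smoothness condition for bidding, and determine the Pareto frontier of $m$-ray search with a predicted distance.

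## 1 Introduction

A learning-augmented algorithm receives a prediction of unknown quality. It is usually judged by its *consistency*, the competitive ratio under a correct prediction, and its *robustness*, the ratio under an arbitrary one [LV21]. These two numbers say little about a slightly wrong prediction, and Pareto-optimal algorithms can behave badly in that case [EADL24, BP25].

*Online bidding* is a basic setting for this question. A bidder pays for increasing bids until one reaches an unknown target. Its geometric counterparts are *linear search* and *$m$-ray search*. Without predictions, the optimal randomized ratios of all three problems are known [CKNY08, KRT96, KMSY98].

With a predicted target, the first randomized trade-offs were given in [SLLA25, AS25]. Lee, Lee, Lee, Shin and Yun [LLLSY26] then found the Pareto frontier for bidding. Independently, Degryse, Zaakour, Dürr and Angelopoulos [DZDA26] found it for robustness at least $2/\ln2$. For linear search, Lee et al. gave an algorithm and a lower bound that does not match it, and conjectured that their approach is optimal. They also asked for the optimal smoothness, that is, the best dependence of the cost on the prediction error.

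### 1.1 Our contributions

The trade-off for bidding in [LLLSY26] is tight. We strengthen their theorem by replacing the two numbers with an arbitrary *cost curve* $f$, which bounds the expected cost at every target. Error-dependent guarantees, interval predictions and multiple predictions are all cost curves.

We describe each problem by a set $I$ of target types, a permutation $\sigma$ of $I$, and weights $p_0,\dots,p_D$.

| Problem | $I$ | $\sigma$ | Weights |
|---|---|---|---|
| Online bidding | one type | identity | $p_0=0,\ p_1=1$ |
| Linear search | $\{+,-\}$ | swap | $p_0=p_1=1/2$ |
| $m$-ray search, $m\ge2$ | one type | identity | $p_0=\dots=p_{m-1}=1/m$ |

The function
$$\kappa(s):=\frac1s\sum_d p_de^{sd}$$
is strictly convex on $(0,\infty)$. Let $s_*$ be its minimizer and $\rho_*:=\kappa(s_*)$. This is the optimal robustness without predictions, with costs measured as in Section 2.

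**Theorem 1.** *Let $0<s<s_*$ and $\rho:=\kappa(s)$. Let $f=(f_i)_{i\in I}$ be a cost curve with $f_i(T)\le\rho T$, and put $g_i(c):=\inf\{T>0:f_i(T)\ge c\}$.*

*(a) Suppose $f_i(T)=\rho T$ outside a compact subset of $(0,\infty)$. Then the system*
$$A_i'=g_i(C_i)\ \text{ a.e.},\qquad C_i(x):=\sum_dp_dA_{\sigma^di}(x+d),\qquad A_i(x)=\frac{e^{sx}}s\ \text{ for large }x \tag{1}$$
*has a unique locally Lipschitz solution. It has a* final point*, meaning an $x_0$ such that $g_i(c)=c/\rho$ for all $i$ and all $0\le c\le C_i(x_0)$. For any final point, $f$ is achievable if and only if*
$$S:=\sum_{i\in I}\int_{x_0}^\infty e^{-sx}\bigl(\rho\,g_i(C_i(x))-C_i(x)\bigr)\,dx\ \le\ |I|\,|\kappa'(s)|. \tag{2}$$

*(b) In general, $f$ is achievable if and only if all its truncations $f^L$, $L>1$, satisfy (2). Here $f_i^L(T):=\max\{f_i(T),\rho/L\}$ on $[1/L,L]$, and $f_i^L(T):=\rho T$ elsewhere.*

Since $\rho$ can be taken arbitrarily large, this covers every curve with a finite competitive ratio. Evaluating (2) takes finitely many unit steps of backward integration. When (2) holds, the proof constructs a strategy.

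The first consequence settles the conjecture on linear search.

**Theorem 2.** *Consider linear search with a predicted position. Let $s\in(0,s_*]$ and $\rho=(1+e^s)/(2s)$. The least consistency of a randomized strategy with competitive ratio $1+2\rho$ is $1+2\chi(s)$, where*
$$\chi(s)=\begin{cases}\dfrac{e^{2s}-1-2s}{2s(1+e^s)},&s\le s_K,\\[3mm] \dfrac{1-z+e^{s-z}}{2s},&s\ge s_K.\end{cases}$$
*Here $s_K\approx0.588$ is the zero of $Q(s):=e^{3s}+(2s-1)e^{2s}-3e^s-1$, and $z\in[0,2s]$ is the unique solution of*
$$e^s(e^z-1-z)+(z-1)e^z+1=2(1+e^s-se^s). \tag{3}$$

With $K=e^{2s-z}$, this is the trade-off achieved in [LLLSY26]. The matching lower bound is new.

For bidding, the test gives a closed-form condition on smoothness.

**Theorem 3.** *Let $0<s<1$ and $\rho=e^s/s$. A bidding cost curve with $f(T)\le\rho T$ is achievable if*
$$J(f):=\int_0^\infty\Bigl(\frac{\rho T}{f(T)}-1\Bigr)\frac{dT}T\ \le\ 1-s.$$
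*If $f(T)=\rho T$ outside some interval $[T_0,e^sT_0]$, this condition is also necessary.*

The next result contains the main theorem of [LLLSY26] and extends it to $m$ rays. Define
$$\alpha(x):=e^{sx}/s\quad(x\ge0),\qquad\alpha(x):=1/s+x\quad(x\le0).$$

**Theorem 4.** *Consider online bidding, or $m$-ray search with a predicted distance. Let $s\in(0,s_*]$, $\rho=\kappa(s)$ and $\Gamma(u):=\sum_dp_d\,\alpha(d-u)$. The least consistency of a $\rho$-robust randomized strategy is $\Gamma(\ell)$, where $\ell\ge0$ is the unique solution of*
$$\int_0^\ell e^{su}\bigl(\rho-\Gamma(u)\bigr)\,du=|\kappa'(s)|.$$
*It equals $\rho-1/s$ whenever $\rho+D-\bar d\le2/s$, where $\bar d:=\sum_d d\,p_d$.*

We take three tools from [LLLSY26]: representing strategies by profiles (also introduced in [DZDA26]), extending a profile to the left by monotone iteration, and computing the mass of that extension with an exponential weight. Our lower bound uses two further ideas. When (2) fails, we build a barrier and slide it under any candidate profile, adapting the sliding method for elliptic equations [BN91]. For $m$ rays, we prove a sorting lemma that reduces arbitrary algorithms to cyclic ones at all target distances simultaneously.

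Appendix A discusses further related work.

## 2 Preliminaries

**Notation.** We write $y_+=\max\{y,0\}$. Inequalities between families $u=(u_i)_{i\in I}$ of functions are componentwise, and $\|u\|:=\sum_i\int_{\mathbb R}u_i$ for $u\ge0$.

**Problem definitions.** A *move* is either a bid or an excursion from the origin along a ray. In bidding, the cost of a target $T>0$ is the sum of the bids up to and including the first one that is at least $T$.

In search, the target lies at distance $T$ on some ray. Its cost is the total length of the excursions preceding the successful one, so the searcher travels $T+2\cdot\text{cost}$. On the line, the type of a target or move is its side.

**Algorithms and strategies.** As in [LLLSY26], a *strategy* is a random bi-infinite sequence of moves. An *algorithm* has a first move. We allow moves that cover no new ground, since deleting them never increases a cost.

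**Performance measures.** A *cost curve* is a family of non-decreasing, unbounded functions $f_i:(0,\infty)\to(0,\infty)$ with $f_i(T)/T$ bounded. Monotonicity loses no generality, because costs are non-decreasing in $T$.

The curve is *achievable* if some strategy has expected cost at most $f_i(T)$ for every target of type $i$ and distance $T$. It is *locally achievable* if, for every $\varepsilon\in(0,1)$, some randomized algorithm does so for all $T\in[\varepsilon,1/\varepsilon]$.

An achievable curve is locally achievable: delete the moves shorter than $\varepsilon$. We will prove the converse as well. By rescaling, our lower bounds therefore also hold in the usual model with $T\ge1$ and arbitrarily large predictions.

We scale the prediction to $1$. A strategy is *$\rho$-robust* if its expected cost is always at most $\rho T$. It is *$\chi$-consistent* if its expected cost is at most $\chi$ at the predicted target, or on every ray if only the distance is predicted. In search, the corresponding distance ratios are $1+2\rho$ and $1+2\chi$.

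The functions $g_i$ of Theorem 1 are finite, non-decreasing and left-continuous. They vanish on $(-\infty,0]$, are continuous at $0$, and satisfy $g_i(c)\ge c/\rho$.

## 3 Achievable cost curves

Fix $f$, $\rho$ and $s<s_*$ as in Theorem 1. Section 3.1 defines profiles, Section 3.2 decides when one exists, and Section 3.3 shows that profiles capture all algorithms.

### 3.1 Profiles

For $u\ge0$, define
$$(\mathcal Ku)_i(x):=\sum_dp_d\int_{-\infty}^{x+d}u_{\sigma^di}(y)\,dy.$$
This operator preserves order and commutes with translations. It multiplies the family with all components $e^{\lambda x}$, $\lambda>0$, by $\kappa(\lambda)$.

In all three problems, $\sum_dp_dv_{\sigma^di}$ is the average of the $v_j$ over $j\in I$. Hence
$$(\mathcal Ku)_i(x)=\|u\|/|I|\qquad\text{if $u$ vanishes on }(x,\infty). \tag{4}$$
If $u$ is non-decreasing, then also
$$(\mathcal Ku)_i(x)\ge\tfrac{p_D}2\,u_{\sigma^Di}(x+\tfrac12). \tag{5}$$

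**Definition 5 (Profile).** An *$f$-profile* is a nonzero family $G$ of non-decreasing functions $\mathbb R\to[0,\infty)$ such that $\mathcal KG$ is finite and $G_i\ge g_i((\mathcal KG)_i)$ for all $i$.

A profile satisfies $\rho G\ge\mathcal KG$. Since $\sigma^D$ is transitive on $I$, iterating (5) shows that every $G_i$ is positive everywhere. Moreover, $G_i$ tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$.

**Lemma 6.** *If an $f$-profile exists, then $f$ is achievable.*

*Proof.* Let $U$ be uniform on $(0,1]$ and $\tau:=\sup\{x:G_i(x)<T\}$.

For bidding and $m$ rays, move $n$ has length $X_n=G(n+U)$. On $m$ rays it uses ray $n+R\bmod m$, with an independent uniform shift $R$. The cost is $\sum_nX_n\mathbf 1[X_{n-d}<T]$, where $d$ has law $p$ and is independent of $U$.

On the line, move $n$ uses side $+$ for even $n$ and side $-$ for odd $n$. A move on side $i$ has length $X_n=G_i(n+2U)$. A target on side $i$ costs the sum of $(X_n+X_{n+1})\mathbf 1[X_n<T]$ over the indices $n$ of that side.

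In each case the expected cost is $(\mathcal KG)_i(\tau)$. For $x<\tau$ we have $g_i((\mathcal KG)_i(x))\le G_i(x)<T$, so $(\mathcal KG)_i(x)\le f_i(T)$. Let $x\uparrow\tau$. ∎

### 3.2 Existence of a profile

In this subsection, $f$ satisfies the hypothesis of Theorem 1(a). Thus $g_i(c)=c/\rho$ for all sufficiently small and all sufficiently large $c>0$.

**Lemma 7.** *System (1) has a unique solution, and this solution has a final point.*

The proof is the method of steps and appears in Appendix B.1. Fix a final point $x_0$, and put
$$\psi_i:=g_i(C_i)\mathbf 1_{(x_0,\infty)},\qquad\mu:=\sum_iA_i(x_0).$$
The averaging property behind (4) gives
$$C_i(x)=(\mathcal K\psi)_i(x)+\mu/|I|\qquad(x\ge x_0). \tag{6}$$

Next we extend $\psi$ to the left as cheaply as possible. Let
$$\mathcal Lu:=\rho^{-1}\mathbf 1_{(-\infty,x_0]}\mathcal Ku,\qquad E^n:=\sum_{k=1}^n\mathcal L^k\psi.$$
Since $\psi\le Me^{s_*x}$ for some $M$, we have $\mathcal L^k\psi\le M(\rho_*/\rho)^ke^{s_*x}$. Therefore $E^n$ increases to a limit $E=O(e^{s_*x})$, and
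$$E=\mathcal L(E+\psi),\qquad E^n\le\mathcal L(E^n+\psi). \tag{7}$$
Each $E^n$ vanishes on a left half-line.

**Lemma 8.** *Inequality (2) holds if and only if $\mu\ge\|E\|$.*

*Proof.* For a locally Lipschitz function $\Lambda:\mathbb R\to\mathbb R$, define
$$\Phi_\Lambda(x):=\rho e^{-sx}\Lambda(x)-\sum_dp_de^{sd}\int_x^{x+d}e^{-sy}\Lambda(y)\,dy.$$
Using $s\rho=\sum_dp_de^{sd}$, we obtain
$$\Phi_\Lambda'(x)=e^{-sx}\Bigl(\rho\Lambda'(x)-\sum_dp_d\Lambda(x+d)\Bigr)\ \text{ a.e.},\qquad\Phi_1(x)=\frac{e^{-sx}}s. \tag{8}$$

First take $\Lambda=\sum_iA_i$. For large $x$,
$$\Phi_\Lambda(x)=\frac{|I|}s\Bigl(\rho-\sum_dd\,p_de^{sd}\Bigr)=|I|\,|\kappa'(s)|.$$
Integrating (8) gives $\Phi_\Lambda(x_0)=|I|\,|\kappa'(s)|-S$.

Now take $\tilde\Lambda(x)=\sum_i\int_{-\infty}^x(E_i+\psi_i)$. By (7) and (8), $\Phi_{\tilde\Lambda}$ is constant on $(-\infty,x_0]$. The constant is $0$, because $\tilde\Lambda=O(e^{s_*x})$ and $s_*>s$.

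Finally, $\Lambda-\tilde\Lambda=\mu-\|E\|$ on $[x_0,\infty)$. By linearity,
$$|I|\,|\kappa'(s)|-S=(\mu-\|E\|)\,e^{-sx_0}/s.\qquad∎$$

The following comparison principle controls what happens at $+\infty$.

**Lemma 9.** *Let $u,v\ge0$, with $\mathcal Ku$ and $\mathcal Kv$ finite, and suppose $u\le v$ on $(-\infty,X]$. On $(X,\infty)$, suppose that $\rho u\le\mathcal Ku$, $\rho v\ge\mathcal Kv$, and $u\le Me^{sx}$ for some $M$. Then $u\le v$ everywhere.*

*Proof.* The family $w=(u-v)_+$ satisfies $\rho w\le\mathcal Kw$ everywhere. It vanishes on $(-\infty,X]$, so $w\le M'e^{s_*x}$ for some $M'$. Iterating gives $w\le M'(\rho_*/\rho)^ne^{s_*x}$ for every $n$. ∎

**Theorem 10.** *An $f$-profile exists if and only if (2) holds.*

*Proof.* **Sufficiency.** Suppose $\mu\ge\|E\|$, and let $G:=E+\psi$. By (4) and (6), $\mathcal KG\le C$ on $[x_0,\infty)$. Thus $G_i=g_i(C_i)\ge g_i((\mathcal KG)_i)$ for $x>x_0$.

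For $x\le x_0$ we have $(\mathcal KG)_i(x)\le C_i(x_0)$. Since $x_0$ is final, (7) gives $G_i=(\mathcal KG)_i/\rho=g_i((\mathcal KG)_i)$ there.

Each $G_i$ is non-decreasing on either side of $x_0$, and $G_i(x_0)\le C_i(x_0)/\rho\le G_i(x_0+)$. So $G$ is an $f$-profile.

**Necessity.** Suppose $\mu<\|E\|$. Choose $n$ with $\|E^n\|\ge\mu$, and define the barrier $H:=E^n+\psi$. By (4) and (6), $\mathcal KH\ge C$ on $[x_0,\infty)$. On $(-\infty,x_0]$, (7) gives $H\le\mathcal KH/\rho$. Hence
$$H_i\le g_i((\mathcal KH)_i)\quad\text{everywhere}. \tag{9}$$
Moreover, $H$ vanishes on some $(-\infty,x_1]$, and $H\le Me^{sx}$ for some $M$. On some $(x_2,\infty)$ we have $\rho H=C\le\mathcal KH$.

Assume that an $f$-profile $G$ exists. We first bound its growth from below. Let $u$ have all components equal to
$$\delta_0\bigl(e^{sx}\mathbf 1_{x>0}+s^{-1}\mathbf 1_{-1<x\le0}\bigr).$$
Then $\mathcal Ku=\rho u$ on $(0,\infty)$, and $u\le G$ on $(-\infty,0]$ if $\delta_0>0$ is small. Lemma 9 gives $G\ge\delta_0e^{sx}$ on $(0,\infty)$.

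Write $H^t(x):=H(x+t)$ and $\mathcal T:=\{t:\mathcal KH^t\le\mathcal KG\}$. The growth bound shows that $H^t\le G$ for very negative $t$, so $\mathcal T$ is nonempty. Since $\mathcal KH$ is continuous and tends to infinity, $\mathcal T$ is closed and bounded above. Let $t:=\max\mathcal T$. By (9) and the monotonicity of $g_i$,
$$H_i^t\le g_i((\mathcal KH^t)_i)\le g_i((\mathcal KG)_i)\le G_i. \tag{10}$$

Put $x_3:=x_1-D-t-1$. For $t'\le t+1$, both $H^{t'}$ and $\mathcal KH^{t'}$ vanish on $(-\infty,x_3]$. By (10) and (4), on $[x_3,\infty)$ we have
$$\mathcal KG-\mathcal KH^t\ \ge\ \|G\mathbf 1_{(-\infty,x_3]}\|/|I|\ >\ 0.$$

Fix $X>\max\{x_3,x_2-t\}$. By uniform continuity on compact intervals, some $t'\in(t,t+1)$ satisfies $\mathcal KH^{t'}\le\mathcal KG$ on $(-\infty,X]$. As in (10), $H^{t'}\le G$ there. Lemma 9 extends this inequality to all of $\mathbb R$. Thus $t'\in\mathcal T$, contradicting the choice of $t$. ∎

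### 3.3 Generality of profiles

On $m$ rays, an algorithm may visit the rays in any order, and its lengths need not increase. For a finite sequence $x$ of positive lengths, define
$$n_j(T):=\#\{k\le j:x_k\ge T\},\qquad c_x(T):=\frac1m\sum_jx_j\bigl(m-n_j(T)\bigr)_+.$$
After move $j$, at most $n_j(T)$ rays have been explored to depth $T$. So, for any algorithm with these lengths that explores all rays to depth $T$, the cost averaged over the rays is at least $c_x(T)$. Equality holds if $x$ is non-decreasing and the rays are visited cyclically.

**Lemma 11 (Sorting).** *For every $x$ there is a random non-decreasing sequence $y$, with finitely many possible values, such that $\mathbb E\,c_y(T)\le c_x(T)$ for all $T>0$. The sequence $y$ is no longer than $x$, uses only values occurring in $x$, and has at least as many copies of $\max x$.*

**Lemma 12.** *Every locally achievable cost curve $f$ has an $f$-profile.*

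Both proofs are in Appendix B.2.

*Proof of Theorem 1.* By Lemmas 6 and 12, achievability, local achievability and the existence of a profile are equivalent. Part (a) follows from Lemma 7 and Theorem 10.

For (b), each $f^L$ satisfies the hypothesis of (a), and $f^L\ge f$. On any fixed compact subinterval of $(0,\infty)$, $f^L=f$ for large $L$. So if every $f^L$ is achievable, then $f$ is locally achievable. The converse follows from $f^L\ge f$. ∎

## 4 Smoothness and Pareto-optimal trade-offs

### 4.1 Smoothness for online bidding

*Proof of Theorem 3.* Since $J(f^L)\le J(f)$, we may assume the hypothesis of Theorem 1(a). Let $q:=(e^{-sx}A)'$, which vanishes on some $[X,\infty)$.

From $A'(x)\ge A(x+1)/\rho$ we get $q(x)\ge s\int_x^{x+1}q$ a.e. Hence $(-q)_+(x)\le s\int_x^X(-q)_+$ for almost all $x\le X$, and Grönwall's inequality gives $q\ge0$. As $C(x)=A(x+1)$, it follows that
$$C'\ge sC,\qquad C\le\rho e^{sx}.$$

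Choose a final point with $C(x_0)>0$. On $[x_0,\infty)$ we have $e^{-sx}\le\rho C'/(sC^2)$. Substituting $c=C(x)$ and applying Fubini's theorem gives
$$S\le\frac\rho s\int_0^\infty\frac{\rho g(c)-c}{c^2}\,dc=\frac{\rho^2}s\int_0^\infty\!\int_{f(T)}^{\rho T}\frac{dc}{c^2}\,dT=\frac\rho sJ(f).$$
Since $|\kappa'(s)|=\rho(1-s)/s$, sufficiency follows.

If $f(T)=\rho T$ outside $[T_0,e^sT_0]$, then $A(x)=e^{sx}/s$ whenever $e^{sx}\ge e^sT_0$. Take $x_0$ with $e^{sx_0}=T_0$. This point is final, and $C=\rho e^{sx}$ on $[x_0,\infty)$. The bound on $S$ is then an equality. ∎

For example, a $\rho$-robust strategy can have ratio $\rho/r$ throughout a predicted interval $[1,\eta]$, with $r\ge1$, if
$$r-1-\ln r+(r-1)\ln\eta\le1-s.$$
This condition is exact when $r\eta\le e^s$. For wider intervals, (2) gives the exact answer.

### 4.2 Online bidding and $m$-ray search

For $0<\chi\le\rho$, define $f^\chi(T):=\min\{\rho T,\chi\}$ for $T\le1$, and $f^\chi(T):=\rho T$ for $T>1$. A strategy is $\rho$-robust and $\chi$-consistent exactly when it achieves $f^\chi$. The associated function $g$ equals $1$ on $(\chi,\rho]$ and $c/\rho$ at all other $c>0$.

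*Proof of Theorem 4.* Let $s<s_*$. The function $\Gamma$ decreases strictly from $\Gamma(0)=\rho$ to $-\infty$. Choose $\ell$ with $\Gamma(\ell)=\chi$. The solution of (1) equals $\alpha$ on $[-\ell,\infty)$, the point $-\ell$ is final, and
$$S=\int_0^\ell e^{su}(\rho-\Gamma(u))\,du. \tag{11}$$
This expression increases strictly to infinity with $\ell$, so Theorem 1 gives the stated threshold. The threshold is positive, because every strategy has consistency at least $1/2$.

For the explicit range, put $\ell:=2/s+\bar d-\rho$ and assume $\ell\ge D$. Then $\alpha$ is linear on $[-\ell,-\ell+D]$, so $\Gamma(\ell)=\rho-1/s$ and
$$|\kappa'(s)|-S=\Phi_\alpha(-\ell)=\frac{e^{s\ell}}s\Bigl(\frac1s-\ell-\sum_dp_d\frac{e^{sd}-1-sd}s\Bigr)=0.$$

At $s=s_*$, the profile $e^{s_*x}$ gives consistency $\rho_*$. Nothing better is possible: a $\rho_*$-robust strategy is $\kappa(s)$-robust for every $s<s_*$, and the threshold tends to $\rho_*$ as $s\uparrow s_*$. ∎

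For bidding, the explicit range is $s\le\ln2$, where $\chi=(e^s-1)/s$. For $s\ge\ln2$, the equation for $\ell$ becomes $\xi(2-\ln\xi)=e^s$ with $\xi=s\chi$. This recovers Theorem 1 of [LLLSY26].

### 4.3 Linear search

*Proof of Theorem 2.* Let $s<s_*$; the endpoint follows as in the previous proof. Take $f_+=f^\chi$ and $f_-(T)=\rho T$.

Set $A_+:=\alpha$. Define $A_-$ by $A_-(x)=e^{sx}/s$ for $x\ge-1$ and by
$$2\rho A_-'(x)=A_-(x)+\alpha(x+1).$$
Differentiating this equation gives
$$A_-'(x)=(1+e^{-s})e^{(x+1)/(2\rho)}-1\qquad(x\le-1).$$
Put $\Gamma(u):=C_+(-u)$. For $u\ge2$ we have $C_-(1-u)-C_+(-u)=1$. Using this and $C_-=\rho A_-'$, we obtain
$$\Gamma(u)=\begin{cases}\bigl(1-su+e^{s(1-u)}\bigr)/(2s),&0\le u\le2,\\ \rho(1+e^{-s})e^{(2-u)/(2\rho)}-\rho-1,&u\ge2.\end{cases}$$
This function is strictly decreasing, and there is a unique $\ell$ with $\Gamma(\ell)=\chi$.

For $x\le-1$,
$$C_-(x)-C_+(x)=\tfrac12\int_x^{x+1}(1-A_-')\ge0.$$
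So $C_->0$ on $[-\ell,\infty)$, and $(A_+,A_-)$ solves (1) there. The point $-\ell$ is final. Only the type $+$ contributes to $S$, which is therefore given by (11). The right side of (2) is $2|\kappa'(s)|=(1+e^s-se^s)/s^2$.

For $\ell\le2$, put $z=s\ell$. Integration gives
$$2s^2S=e^s(e^z-1-z)+(z-1)e^z+1.$$
Hence equality in (2) is equation (3). At $\ell=2$ we get $S-2|\kappa'(s)|=Q(s)/(2s^2)$. Since $e^{-2s}Q(s)$ is strictly increasing, the critical $\ell$ is at most $2$ exactly when $s\ge s_K$. In that case the least $\chi$ is $\Gamma(z/s)$, as claimed.

For $\ell\ge2$, we have
$$S-2|\kappa'(s)|=\frac{(1+e^{-s})e^{s\ell}}s\left(\frac{e^{2s}-1-2s}{2s(1+e^s)}-\Gamma(\ell)\right).$$
Indeed, both sides equal $Q(s)/(2s^2)$ at $\ell=2$, and both have derivative $e^{s\ell}(\rho-\Gamma(\ell))$. This gives the threshold for $s\le s_K$. ∎

In Theorems 2 and 4, mixing strategies shows that the least consistency is a convex, non-increasing function of $\rho$. By the formulas for small $s$, it is not eventually constant. It is therefore strictly decreasing, and all the stated pairs are Pareto-optimal.

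## 5 Conclusion

We have characterized the achievable cost curves for randomized online bidding and linear search, and the achievable ray-independent curves for $m$-ray search. This answers the questions of [LLLSY26] on linear search and on smoothness.

We do not treat ray-dependent curves when $m\ge3$, because Lemma 11 averages over the rays. In particular, we leave open the exact frontier on three or more rays when both the ray and the distance are predicted.

## References

- [Ang23] S. Angelopoulos. Competitive search in the line and the star with predictions. arXiv:2312.17539.
- [AS25] S. Angelopoulos, B. Simon. Learning-augmented online bidding in stochastic settings. arXiv:2510.25582.
- [BBST26] M. Basiak, M. Bienkowski, Y. Shin, A. Tatarczuk. Pure tail constraints for online problems. arXiv:2609.35337.
- [BN91] H. Berestycki, L. Nirenberg. On the method of moving planes and the sliding method. *Bol. Soc. Brasil. Mat.* 22, 1991.
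- [BP25] Z. Benomar, V. Perchet. On tradeoffs in learning-augmented algorithms. arXiv:2501.12770.
- [CKNY08] M. Chrobak, C. Kenyon, J. Noga, N. Young. Incremental medians via online bidding. *Algorithmica* 50, 2008.
- [DZDA26] M. Degryse, I. Zaakour, C. Dürr, S. Angelopoulos. The Pareto frontier of randomized learning-augmented online bidding. arXiv:2605.06106.
- [EADL24] A. Elenter, S. Angelopoulos, C. Dürr, Y. Lefki. Overcoming brittleness in Pareto-optimal learning-augmented algorithms. *NeurIPS*, 2024.
- [KKLL26] R. Kraakman, B. Krekelberg, A. H.-H. Liu, F.-H. Liu. A primal-dual approach to randomized online bidding with tail constraints. arXiv:2610.05580.
- [KMSY98] M.-Y. Kao, Y. Ma, M. Sipser, Y. Yin. Optimal constructions of hybrid algorithms. *J. Algorithms* 29, 1998.
- [Kri26] D. Krizanc. A time-randomness trade-off for search on a line. arXiv:2612.17040.
- [KRT96] M.-Y. Kao, J. Reif, S. Tate. Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem. *Inf. Comput.* 131, 1996.
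- [LLLSY26] C. Lee, D. Lee, J. Lee, Y. Shin, C. Yun. Optimal learning-augmented algorithm for online bidding. arXiv, May 2026.
- [LV21] T. Lykouris, S. Vassilvitskii. Competitive caching with machine learned advice. *J. ACM* 68, 2021.
- [MY26] Y. Ma, Y. L. Yin. On the cyclic assumption of the cow-path search algorithm. arXiv:2610.10253.
- [SLLA25] Y. Shin, C. Lee, G. Lee, H.-C. An. Improved learning-augmented algorithms and (tight) lower bounds for multi-option ski rental problem. *ACM Trans. Algorithms*, 2025.

## A Further related work

Elenter et al. [EADL24] proposed prescribing performance as a function of the prediction error, and studied which prescriptions are feasible for one-way trading. Degryse et al. [DZDA26] evaluate the smoothness of their bidding algorithm numerically. Deterministic star search with predictions is studied in [Ang23]. The papers [BBST26, KKLL26] constrain the tail of the cost, whereas we constrain its expectation.

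Ma and Yin [MY26] prove that cyclic algorithms are optimal on $m$ rays against a power-law distribution, using exchanges of adjacent lengths. They ask about the truncated distribution. Lemma 11 mixes such an exchange with two other modifications. It shows that cyclic algorithms suffice against every boundedly supported distance distribution with an independent uniform ray.

Krizanc [Kri26] bounds the cost of a uniform mixture of finitely many line strategies by pooling their turning points. That argument is a discrete counterpart of the use of Jensen's inequality in Lemma 12.

## B Deferred proofs

### B.1 Deferred proof from Section 3.2

*Proof of Lemma 7.* The functions $A_i=e^{sx}/s$ solve (1) for large $x$. Suppose the solution is known on $[X,\infty)$. On $[X-1,X]$ we have $C_i=p_0A_i+R_i$, where $R_i$ is known, Lipschitz and non-decreasing. If $p_0=0$, integration determines $A_i$. Otherwise, $y=C_i$ must solve
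$$y'=p_0g_i(y)+R_i',\qquad y(X)\text{ given}.$$

For two solutions, $(y_1-y_2)^2$ is non-decreasing and vanishes at $X$. This proves uniqueness.

For existence, replace $g_i(c)$ by the locally Lipschitz function $n\int_c^{c+1/n}g_i$. The resulting solutions on $[X-1,X]$ are non-decreasing and equi-Lipschitz, so a subsequence converges uniformly to some $y$. The limit satisfies $y'\ge p_0y_+/\rho$ a.e., so it is strictly increasing where it is positive. The discontinuities of $g_i$ are positive and countable, so $y$ meets them only countably often. Dominated convergence shows that $y$ solves the equation.

Finally, choose $c_0>0$ such that every $g_i(c)$ equals $c/\rho$ on $[0,c_0]$. All $A_i$ and $C_i$ are non-decreasing. If some $C_i$ exceeded $c_0$ everywhere, then $A_i'\ge c_0/\rho$ a.e. This would force $A_i$, and hence $C_i$, to tend to $-\infty$ as $x\to-\infty$, a contradiction. So every sufficiently negative point is final. ∎

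### B.2 Deferred proofs from Section 3.3

*Proof of Lemma 11.* Suppose $u:=x_k>v:=x_{k+1}$, with $k$ minimal. All counts $n_j$ below refer to $x$. Put
$$\theta:=v/u,\qquad\beta:=\sum_{j>k+1}x_j\mathbf 1[n_j(v)\le m].$$
Consider two modifications of $x$:

1. Swap the two entries.
2. With probability $\theta$, raise the entry $v$ to $u$. Otherwise, delete it.

Let $\Delta_1$ and $\Delta_2$ be the resulting expected changes in $m\,c_x(T)$, and write $n:=n_{k-1}(T)$.

*Case $T>u$.* No count changes and the expected total length of the pair is preserved. Thus $\Delta_1=\Delta_2=0$.

*Case $T\le v$.* Here $\Delta_1=-(u-v)\mathbf 1[n+2\le m]$. In the second modification, the expected contribution of position $k+1$ is unchanged. Deletion increases the later terms by $\sum_{j>k+1}x_j\mathbf 1[n_j(T)\le m]$. Since $n_j(T)\ge\max\{n_j(v),n+2\}$,
$$\Delta_2\le(1-\theta)\beta\,\mathbf 1[n+2\le m]=-\frac\beta u\Delta_1.$$

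*Case $v<T\le u$.* Here $\Delta_1\le v$. In the second modification, the contribution of position $k+1$ changes in expectation from $v(m-n-1)_+$ to $v(m-n-2)_+$, which is no larger. Deletion leaves the later terms unchanged. Raising decreases them by $\sum_{j>k+1}x_j\mathbf 1[n_j(T)\le m-1]$. This is at least $\beta$, because $n_j(T)\le n_j(v)-1$. Hence $\Delta_2\le-\beta v/u$.

In all three cases, $\beta\Delta_1+u\Delta_2\le0$. So we apply the first modification with probability $\beta/(\beta+u)$ and the second otherwise. The expected cost does not increase at any $T$.

Each outcome is shorter than $x$, or has the same length and a larger sum, or has the same entries and fewer inversions. Only finitely many sequences are reachable, so repeating the step terminates in non-decreasing sequences. No step removes a copy of the maximum. ∎

*Proof of Lemma 12.* Fix $\varepsilon\in(0,1)$, put $b:=1/\varepsilon$, and take an algorithm meeting $f$ on $[\varepsilon,b]$.

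**Normal form.** Cap all lengths at $b$. Delete the moves that are shorter than $\varepsilon$ or cover no new ground, and stop once everything up to $b$ is covered. On the line, also keep only the last of any run of moves on the same side. No cost on $[\varepsilon,b]$ increases.

Every move except the last is paid for by some target at distance $b$, so the expected number of moves is finite. On $m$ rays, now apply Lemma 11 and use $c_y$ as the cost. Its expectation is at most $f$ on $[\varepsilon,b]$, and at least $m$ entries of $y$ equal $b$.

We obtain a random sequence $(X_n)$ that is non-decreasing within each type. Index it from $1$ or $2$, so that on the line even indices have type $+$. Pad it with zeros on the left and copies of $b$ on the right.

**Averaging.** For $0<t\le b$, let $N_i(t)$ be the first index of type $i$ with $X_n\ge t$. Writing each length as $\int_0^b\mathbf 1[X_n\ge t]\,dt$, we see that the cost of a target $T\in[\varepsilon,b]$ of type $i$ is
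$$\sum_dp_d\int_0^b\bigl(N_i(T)+d-N_{\sigma^di}(t)\bigr)_+\,dt. \tag{12}$$
For bidding and $m$ rays, this is $\sum_dp_d\sum_{n<N(T)+d}X_n$. On the line, the moves before $N_i(T)$ of length at least $t$ number $\frac12(N_i(T)-N_i(t))_+$ on side $i$, and $\frac12(N_i(T)+1-N_{\sigma i}(t))_+$ on the other side.

Let $\tau_i(t):=\mathbb E\,N_i(t)$, and let $G_i^\varepsilon(x)$ be the Lebesgue measure of $\{t\in(0,b]:\tau_i(t)<x\}$. This function is non-decreasing, vanishes for $x\le1$, and equals $b$ for large $x$. It also satisfies
$$\int_{-\infty}^xG_i^\varepsilon=\int_0^b(x-\tau_i(t))_+\,dt.$$
Applying Jensen's inequality to (12) gives $(\mathcal KG^\varepsilon)_i(\tau_i(T))\le f_i(T)$ for $T\in[\varepsilon,b]$.

If $\max\{\varepsilon,G_i^\varepsilon(x)\}<T\le b$, then $\tau_i(T)\ge x$, and so $(\mathcal KG^\varepsilon)_i(x)\le f_i(T)$. Consequently,
$$g_i\bigl((\mathcal KG^\varepsilon)_i(x)\bigr)\le\max\{\varepsilon,G_i^\varepsilon(x)\}\qquad\text{whenever }G_i^\varepsilon(x)<1/\varepsilon. \tag{13}$$

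**Passing to the limit.** Fix a type $i_0$. Translate the family $G^\varepsilon$ so that $G^\varepsilon_{i_0}<1$ on $x<0$ and $G^\varepsilon_{i_0}\ge1$ on $x>0$. By (5) and (13), whenever $G_i^\varepsilon(x)<1/\varepsilon$,
$$G^\varepsilon_{\sigma^Di}(x+\tfrac12)\le\frac{2\rho}{p_D}\max\{\varepsilon,G_i^\varepsilon(x)\}.$$
Iterating from a negative point shows that $\limsup_{\varepsilon\to0}G_i^\varepsilon(x)<\infty$ for all $i$ and $x$.

By Helly's selection theorem, $G^\varepsilon$ converges pointwise along some sequence $\varepsilon\to0$ to a non-decreasing family $G$. This family is nonzero, since $G_{i_0}\ge1$ on $(0,\infty)$.

Fatou's lemma and (13) give $\mathcal KG\le\liminf\mathcal KG^\varepsilon\le\rho G<\infty$. Each $g_i$ is non-decreasing and left-continuous, hence lower semicontinuous. Thus (13) yields $g_i((\mathcal KG)_i)\le G_i$, and $G$ is an $f$-profile. ∎
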